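\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\lp}{\lambda\Pi}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Kind}{\mathsf{Kind}}
\newcommand{\sub}[2]{[#1\backslash #2]}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Obs}{\operatorname{Obs}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}

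\title{Strong normalization of embeddings\\ in the $\lp$ calculus modulo rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each functional pure type system $\lambda S$ embeds in a theory $\lp/S$ of the $\lp$ calculus modulo rewriting. Assaf proved the embedding conservative by a relative form of weak normalization, and left open whether it preserves strong normalization. We show that it does when every sort of $S$ is inhabited, which can be arranged without changing $\lambda S$, and that it can fail otherwise. This follows from a criterion on the axioms and rules of $S$ that determines exactly when $\lambda S$ and $\lp/S$ normalize. In particular, normalization of finite functional pure type systems is decidable in polynomial time.
\end{abstract}

\section{Introduction}

The \emph{$\lp$ calculus modulo rewriting}, the logical framework behind the proof checker Dedukti, combines dependent types with user-defined rewrite rules. For each functional pure type system (PTS) $\lambda S$, Cousineau and Dowek \cite{CD} built a theory $\lp/S$ in this framework and a translation into it that preserves typing and reduction. Assuming that $\lp/S$ terminates, they proved \emph{conservativity}: a type whose translation is inhabited is itself inhabited. Assaf \cite{Assaf} removed the assumption. He maps an inhabitant of a translated type to a completion $\lambda S^*$ of $\lambda S$, and shows that \emph{some} reduction sequence turns it into a term of $\lambda S$.

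\paragraph*{Normalization of the embedding}
Assaf's argument does not cover other reduction sequences, types or contexts, although a proof checker meets all of them. He left open whether $\lp/S$ is strongly normalizing whenever $\lambda S$ is. Dowek \cite{Dowek} proved termination for higher-order logic and for the calculus of constructions by building a model of each. Felicissimo \cite{Fel} obtained an adequacy theorem by changing the encoding, so that the question need not be answered. Roux and van Doorn \cite{RvD} showed that certain extensions of a PTS preserve weak normalization. The general question needs some care.

\begin{example}\label{ex:counter}
Take the sorts $*,\Box,\Diamond$, the axiom $*:\Box$, and the rules $(*,*,*)$ and $(\Diamond,\Box,*)$. No type has sort $\Diamond$, so $\lambda S$ is the simply typed $\lambda$ calculus. In $\lp/S$, however, one can assume a code $\alpha$ of sort $\Diamond$ and an element of it. Then $*$ is a retract of $\alpha\to *$, which has sort $*$. We will see that $\lp/S$ is not even weakly normalizing. So the remark in \cite[Section 6]{Assaf} that weak normalization is preserved also needs a hypothesis.
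\end{example}

\paragraph*{A criterion for normalization}
We prove that uninhabited sorts are the only obstacle. Let $S_0$ be obtained by deleting them, which does not change $\lambda S$. \emph{If $\lambda S$ is weakly normalizing, then $\lp/S_0$ is strongly normalizing.} More precisely, we define \emph{paradoxical} specifications by a condition on a graph of sorts. We show that $\lp/S$ normalizes exactly when $S$ is not paradoxical, and that $\lambda S$ normalizes exactly when $S_0$ is not. For all functional $S$, normalizing or not, we also strengthen Assaf's relative weak normalization to relative strong normalization.

\paragraph*{Conditional vs unconditional normalization}
The closest work in method is the recent proof by OpenAI \cite{OAI} of the Barendregt--Geuvers--Klop conjecture, that every weakly normalizing PTS is strongly normalizing. The architecture used below is already in that paper: a signed graph processed component by component, three constructions of reducibility candidates (the last using well-founded recursion and alternating finite stages), and a configuration excluded by a relational paradox. That proof assumes weak normalization of the system under study and works with normal forms. To apply it to $\lambda S^*$ one would first need weak normalization of $\lambda S^*$ in all contexts, and this is the missing fact.

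Our contribution is to remove that assumption in the functional case, so that the graph alone decides normalization. We annotate applications with types, following Melli\`es and Werner \cite{MW}, and restrict the interpretation of each abstraction to reducible arguments. The normal forms we need are then supplied by the induction itself. No result of \cite{OAI} is used.

\paragraph*{Outline}
Sections \ref{sec:pts} and \ref{sec:emb} fix notation for pure type systems and for the embedding. Section \ref{sec:crit} states the criterion. Section \ref{sec:main} proves it and ends with the main theorems. Section \ref{sec:concl} discusses what remains open. Two longer verifications are in the Appendix.

\section{Pure type systems}\label{sec:pts}

A \emph{specification} $S=(\mathcal S,\mathcal A,\mathcal R)$ consists of sorts, axioms $s_1:s_2$ and rules $(s_1,s_2,s_3)$. All our specifications are \emph{functional}: the last sort of an axiom or rule is determined by the others. We write $s^+$ for the sort with $s:s^+$, and call $s$ a \emph{top-sort} if there is none.

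The terms of $\lambda S$ are sorts, variables, applications, abstractions $\lambda x{:}A.M$ and products $\Pi x{:}A.B$, with the usual typing rules \cite{Bar}. We say that $A$ \emph{has sort} $s$ if $\Gamma\vdash A:s$. A product has sort $s_3$ when its components have sorts $s_1,s_2$ and $(s_1,s_2,s_3)\in\mathcal R$. The type of a declared variable, the type of an abstraction, and the target of a conversion must each have a sort. We write $\equiv$ for conversion, and WN and SN for weakly and strongly normalizing. A system is WN or SN if all its typable terms are, in all contexts.

We use the standard metatheory \cite{Bar}: confluence, weakening, substitution, inversion, correctness of types, subject reduction, uniqueness of types, and the fact that a type whose sort is a top-sort is a sort or a product.

A term \emph{has class} $k$ if its type has sort $k$. Sorts and classes are unique and invariant under substitution and reduction. The classes of $N$, $M\,N$ and $M$, in this order, form a rule. A term is \emph{neutral} if it is a variable applied to zero or more arguments.

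\begin{definition}
A sort is \emph{inhabited} if some type has that sort in some context. The specification $S_0$ is obtained by deleting the other sorts and the rules that mention them.
\end{definition}

The systems $\lambda S$ and $\lambda S_0$ have the same derivations. By the fact on top-sorts, the inhabited sorts form the least set that contains the sorts occurring in axioms and is closed under the rules. Each therefore has a normal inhabitant built from variables, sorts and arrows.

\begin{definition}[Minimal completion \cite{Assaf}]
The specification $S^*$ adds to $S$ a sort $\tau$, an axiom $s:\tau$ for each top-sort $s$ of $S$, and a rule $(s_1,s_2,\tau)$ for each pair of sorts in $\mathcal S\cup\{\tau\}$ that has no rule in $S$.
\end{definition}

\section{The embedding in the $\lp$ calculus modulo rewriting}\label{sec:emb}

The $\lp$ calculus is the PTS with axiom $\Type:\Kind$ and rules $(\Type,\Type,\Type)$ and $(\Type,\Kind,\Kind)$.

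\begin{definition}[\cite{CD}]
The system $\lp/S$ adds to $\lp$ the constants
\[
u_s:\Type,\qquad \varepsilon_s:u_s\to\Type,\qquad \dot s:u_{s^+},\qquad
\dot\pi_{s_1s_2s_3}:\Pi\alpha{:}u_{s_1}.(\varepsilon_{s_1}\alpha\to u_{s_2})\to u_{s_3}
\]
for the sorts, axioms and rules of $S$. Reduction and conversion are generated by $\beta$ and the rules
\[
\varepsilon_{s^+}\,\dot s\leadsto u_s,\qquad
\varepsilon_{s_3}(\dot\pi_{s_1s_2s_3}\,A\,B)\leadsto\Pi x{:}\varepsilon_{s_1}A.\ \varepsilon_{s_2}(B\,x).
\]
\end{definition}

This reduction is confluent and preserves types \cite{CD}. Typable terms are kinds, families (typed by kinds) or objects, and $\Type$ occurs only as the final codomain of a kind.

The translation $|M|$ sends $s$ to $\dot s$ and $\Pi x{:}A.B$ to $\dot\pi_{s_1s_2s_3}|A|\,(\lambda x{:}\|A\|.|B|)$. It commutes with variables, applications and abstractions, with domains translated by $\|\cdot\|$. Here $\|s\|=u_s$, and $\|A\|=\varepsilon_s|A|$ for any other type $A$ of sort $s$.

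\begin{theorem}[Completeness \cite{CD}]\label{thm:compl}
If $\Gamma\vdash_{\lambda S}M:A$ then $\|\Gamma\|\vdash_{\lp/S}|M|:\|A\|$.
\end{theorem}

A \emph{$\Gamma$-type} of $\lambda S$ is a sort, or a type that has a sort, in a well-formed context $\Gamma$. Assaf defines the \emph{inverse translation} $\varphi(N^-)$ of an object $N$ by contracting its family-level redexes and then decoding the constants.

\begin{theorem}[Conservativity {\cite[Section 5]{Assaf}}]\label{thm:assaf}
Let $A$ be a $\Gamma$-type of $\lambda S$ and let $\|\Gamma\|\vdash_{\lp/S}N:\|A\|$. Then $\Gamma\vdash_{\lambda S^*}\varphi(N^-):A$, and some reduct of $\varphi(N^-)$ has type $A$ in $\lambda S$.
\end{theorem}

\section{Paradoxical specifications}\label{sec:crit}

Girard's paradox \cite{Girard,Hurkens} needs a logic and an impredicative family of types over which the logic can quantify. We look for both in a graph.

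\begin{definition}
The graph $G$ has the sorts as vertices. Each rule $(s_1,s_2,s_3)$ gives a \emph{negative} edge $s_1\to s_3$ and a \emph{positive} edge $s_2\to s_3$. A walk, possibly empty, is \emph{even} or \emph{odd} according to its number of negative edges. We write $s\le t$ if there is a walk from $s$ to $t$ with only positive edges. \emph{Component} means strongly connected component. A component is \emph{logical} if it contains an odd closed walk and all three sorts of some rule.
\end{definition}

\begin{definition}\label{def:par}
Let $C$ be a component of $G$, and put
\[
U=\{k\mid s^+\le k\text{ for some }s\in C\},\qquad
Q=\{q\in U\mid (q,c,c')\in\mathcal R\text{ for some }c,c'\in C\}.
\]
The graph $G_C$ has vertex set $U$. It keeps those edges between sorts of $U$ that come from rules whose second sort is in $U$.
\begin{itemize}
\item A sort is \emph{mixed} if it has both an even and an odd walk to $Q$ in $G_C$.
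\item A component $D$ of $G_C$ is \emph{impredicative} if there is a rule $(j,k_2,k_3)$ with $k_2,k_3\in D$ and $k^+\le j$ for some $k\in D$.
\end{itemize}
The specification is \emph{paradoxical} if, for some logical component $C$, the graph $G_C$ has an impredicative component that consists of mixed sorts and contains a negative edge.
\end{definition}

Types with sorts in $C$ play the role of formulas. Only terms with class in $U$ can return a formula when applied, and formulas can quantify over the classes in $Q$.

\begin{example}\label{ex:crit}
The system $U^-$ has axioms $*:\Box$ and $\Box:\triangle$, and rules $(*,*,*)$, $(\Box,*,*)$, $(\Box,\Box,\Box)$, $(\triangle,\Box,\Box)$. It is paradoxical, with $C=\{*\}$ and $D=\{\Box\}$. Example \ref{ex:counter} is paradoxical with $C=D=Q=\{*\}$, because $*^+=\Box\le *$. The calculus of constructions is not, since $U=\{\Box\}$ and $\Box$ is a top-sort. Neither is the system of ranks of Sokolov and Kuklev \cite{SK}, which has an axiom $s:s$ but no odd closed walk.
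\end{example}

\begin{lemma}\label{lem:closure}
A specification is paradoxical if and only if some finite subspecification is. If $S^*$ is paradoxical, then so is $S$.
\end{lemma}
\begin{proof}
The definition is witnessed by finitely many axioms, rules and walks, and these remain witnesses in any larger specification.

All new edges of $S^*$ end in $\tau$, so its components are $\{\tau\}$ and those of $S$. For $C=\{\tau\}$ the set $U$ is empty. For any other $C$, the set $Q$ is unchanged and $G_C$ gains at most the vertex $\tau$, which has no walk to $Q$. Finally, a rule $(j,k_2,k_3)$ with $k_3\ne\tau$ belongs to $S$, and then $k^+\le j$ can only use axioms and edges of $S$.
\end{proof}

\section{Normalization}\label{sec:main}

We first simulate $\lp/S$ in a PTS. We then show that a PTS that is not paradoxical is SN, and that a paradoxical specification yields a term without normal form. Last, we return to conservativity.

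\subsection{Simulation in a completion}

\begin{lemma}\label{lem:sim}
If $\lambda S^{**}$ is SN, then so is $\lp/S$.
\end{lemma}
\begin{proof}
Let $I_t=\lambda\alpha{:}t.\alpha$. For a sort $s$ of $S^*$, let $\rho_s$ replace $\Type$ by $s$, both $u_t$ and $\dot t$ by $t$, $\varepsilon_t$ by $I_t$, and $\dot\pi_{s_1s_2s_3}$ by
\[
\lambda\alpha{:}s_1.\ \lambda\beta{:}\alpha\to s_2.\ \Pi x{:}I_{s_1}\alpha.\ I_{s_2}(\beta\,x).
\]
This map commutes with substitution and sends each $\beta$-step or rewrite step to at least one $\beta$-step. On families and objects it does not depend on $s$. Write $\rho=\rho_\tau$. It remains to show that $\rho$ preserves typability. We prove by induction on derivations that $\rho\Gamma$ is well formed in $\lambda S^{**}$ and that, in this context:
\begin{enumerate}
\item for a kind $K$, the type $\rho_sK$ has a sort, for every sort $s$ of $S^*$;
\item for a family $A:K$, we have $\rho A:\rho_sK$ for some sort $s$ of $S^*$;
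\item for an object $M:A$, we have $\rho M:\rho A$.
\end{enumerate}
In $S^{**}$ every sort of $S^*$ has a type and all products can be formed. A product has its sort in $S^*$ if both components do. This settles sorts, products and abstractions. For a family variable take $s=\tau$, for $u_t$ take $s=t^+$, and for $\varepsilon_t$ take $s=t$. The constants $\dot t$ and $\dot\pi$ use the corresponding axiom and rule. Application and conversion follow because $\rho_s$ preserves substitution and conversion.
\end{proof}

\subsection{Reducibility, one component at a time}\label{sec:red}

In this subsection and the next, $S$ is finite and not paradoxical.

We use \emph{annotated terms}, in which each application $M\cdot_TN$ carries a product $T$, itself annotated, that is a type of $M$. The annotation counts as a subterm. Substitution and reduction act inside it, and it disappears when the redex is contracted. Types, sorts, classes and conversion refer to the underlying ordinary terms. Annotated terms are closed under typed substitution and under reduction.

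By induction on a derivation, its subject, its type and its context can all be annotated: for an application, use the product given by the induction hypothesis and obtain the result type by substitution. Ordinary steps lift to annotated ones, so it suffices to prove that annotated terms are SN. We need two facts.
\begin{itemize}
\item[(N1)] Convertible normal terms in the same context are equal. Indeed, their underlying terms coincide and corresponding annotations are convertible, so induction applies. We write $\nf M$ for the normal form of an SN term $M$.
\item[(N2)] The term $(\lambda x{:}A.M)\cdot_TN\cdot N_1\cdots N_n$ is SN if $A$, $T$, $N$ and $M\sub xN\cdot N_1\cdots N_n$ are. This is the usual head expansion lemma.
\end{itemize}

By enumeration, fix an infinite context that declares a variable of every type having a sort in it. Call its variables \emph{constants} and the terms over it \emph{closed}. Contexts $\Gamma$ now list additional variables. A context is \emph{normal} if its types are.

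Call a sort $k$ \emph{safe} if every closed term $M\cdot_TN$ with $T$ of sort $k$ is SN whenever $M$, $T$ and $N$ are. Order the components of $G$ topologically. Fix a component $C$, let $L$ be the union of the earlier ones, and assume that the sorts of $L$ are safe. Both $L$ and $L\cup C$ are closed under predecessors in $G$.

Let $\Lambda$ be the set of all abstractions, well typed or not. For $X\subseteq\Lambda$, write $M\Vdash X$ if $M$ is SN and its weak head normal form, if it is an abstraction, lies in $X$. Thus $M\Vdash\Lambda$ means that $M$ is SN, and a neutral SN term satisfies every $X$.

\begin{definition}
An \emph{interpretation} of $C$ consists of two assignments $V$ and $R$.

First, each conversion class of closed types $K$ has a nonempty set $V(K)$ of \emph{values}. An \emph{environment} $e$ for $\Gamma$ gives each $x:A$ in $\Gamma$ a closed term $x^e:A^e$ and a value $e(x)\in V(A^e)$. Here $M^e$ is the result of substituting the terms $x^e$ in $M$.

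Second, each normal type $A$ in a normal context and each environment $e$ have a set $R(A,e)\subseteq\Lambda$, equal to $\Lambda$ unless $A$ has its sort in $C$. It is unchanged when $\Gamma$ and $e$ are extended, or when the $x^e$ are replaced by convertible terms. We use the following terminology.
\begin{itemize}
\item $\Arg(A,e)$ is the set of pairs $(N,v)$ with $N:A^e$ closed, $N\Vdash R(A,e)$ and $v\in V(A^e)$.
\item $e$ is \emph{good} if, for all $x:A$ in $\Gamma$, we have $x^e\Vdash R(A,e)$, and $x^e$ is a constant when the class of $x$ is outside $L\cup C$.
\item A term $M$ in a normal context is \emph{adequate} if, for all good $e$, the term $M^e$ is SN and $M^e\Vdash R(T,e)$ for any normal type $T$ of $M$.
\end{itemize}
We require two conditions for every normal product $\Pi x{:}A.B$ with sort in $C$.
\begin{itemize}
\item[(I1)] $R(\Pi x{:}A.B,e)$ is the set of all $\lambda x{:}A'.M$ such that $M\sub xN\Vdash R(B,e[x\mapsto(N,v)])$ for all $(N,v)\in\Arg(A,e)$.
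\item[(I2)] Suppose that $B$ has its sort in $C$, that $N:A$ is normal, that all subterms of $B$ and $N$ are adequate, and that $B\sub xN$ is SN. Then for each good $e$ there is a $v$ with
\[
R(B,e[x\mapsto(N^e,v)])\subseteq R(\nf(B\sub xN),e).
\]
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:adeq}
If $C$ has an interpretation, then every SN term in a normal context is adequate, and the sorts of $C$ are safe.
\end{lemma}
\begin{proof}
Let $\Pi x{:}A.B$ be normal with sort in $C$, and let $M\cdot_TN$ be closed with $T$ SN. Then
\begin{equation}\label{eq:elim}
M\Vdash R(\Pi x{:}A.B,e)\ \text{ and }\ (N,v)\in\Arg(A,e)
\quad\text{imply}\quad M\cdot_TN\Vdash R(B,e[x\mapsto(N,v)]).
\end{equation}
Indeed, the weak head normal form of $M$ is neutral or an abstraction. The conclusion holds for it, by (I1) and (N2) in the second case, and (N2) carries it back along the head reduction.

We prove adequacy of $M$ by induction on the union of the reduct and proper subterm relations, which is well founded on SN terms. Let $e$ be good.
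\begin{itemize}
\item Sorts and constants are immediate. For variables use (N1).

\item Let $M$ be $\Pi x{:}A.M'$ or $\lambda x{:}A.M'$, and view $M'$ in the context $\Gamma,x:\nf A$. Extending $e$ by a constant gives a good environment, so both components of $M^e$ are SN. If $M$ is an abstraction with a normal type of sort in $C$, that type is $\Pi x{:}\nf A.B$. Extensions of $e$ by elements of $\Arg(\nf A,e)$ are then good, and we conclude by (I1) and adequacy of $M'$.

\item If $M$ has a head redex, apply the induction hypothesis to its head reduct and its subterms, and use (N2).

\item Let $M=M_1\cdot_TN_0$ be neutral, with $T$ of sort $k$. The terms $M_1^e$, $T^e$ and $N_0^e$ are SN. If $k\in L$, then $M^e$ is SN by safety, and nothing more is required because the class of $M$ is in $L$. If $k\notin L\cup C$, then the class of the head is also outside $L\cup C$, so $M^e$ is neutral and SN.

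Suppose $k\in C$, and let $\nf T=\Pi x{:}A.B$ and $N=\nf N_0$. By induction and \eqref{eq:elim}, we have $M^e\Vdash R(B,e[x\mapsto(N^e,v)])$ for all $v$. This suffices unless $B$ has its sort in $C$. In that case we apply (I2). All subterms of $B$ and $N$ are adequate by induction. Take an environment $e_0$ made of constants. It is good, and so is $e_0[x\mapsto(N^{e_0},v)]$ by adequacy of $N$. Adequacy of $B$ shows that $(B\sub xN)^{e_0}$ is SN, hence so is $B\sub xN$. Its normal form is the unique normal type of $M$, and (I2) concludes.
\end{itemize}
Safety follows from adequacy of closed SN terms and \eqref{eq:elim}.
\end{proof}

\subsection{Construction of the interpretations}\label{sec:int}

There are three cases, as in \cite{OAI}. The first is the fixed point argument familiar from positive recursive types \cite{Mendler}.

\begin{lemma}\label{lem:even}
If $C$ contains no odd closed walk, it has an interpretation.
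\end{lemma}
\begin{proof}
Colour $C$ with two colours so that exactly the negative edges change the colour. Consider assignments of a set $X(K)\subseteq\Lambda$ to each conversion class of closed types, with $X(K)=\Lambda$ when the sort is not in $C$. Order them by inclusion at one colour and by reverse inclusion at the other. They form a complete lattice.

If $K\equiv\Pi x{:}A.B$ has its sort in $C$, let $X'(K)$ be the set of $\lambda x{:}A'.M$ such that $M\sub xN\Vdash X(B\sub xN)$ for all closed $N:A$ with $N\Vdash X(A)$. Otherwise let $X'(K)=\Lambda$. The map $X\mapsto X'$ is monotone, so it has a fixed point $X$. Take singletons for $V$, and $R(A,e)=X(A^e)$. Then (I1) holds, and (I2) holds with equality.
\end{proof}

\begin{lemma}\label{lem:unary}
If no rule has all three sorts in $C$, then $C$ has an interpretation.
\end{lemma}
\begin{proof}
Take $V(K)=\{\emptyset,\Lambda\}$. For normal $A$ with sort in $C$, define $R(A,e)$ by (I1) if $A$ is a product, as $e(y)$ if $A$ is neutral with head $y\in\Gamma$, and as $\Lambda$ otherwise.

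For (I2), we show by induction on $B$ that the two values can be named $v,v'$ so that, for all $e$,
\[
R(B,e[x\mapsto(N^e,v)])\subseteq R(\nf(B\sub xN),e)\subseteq R(B,e[x\mapsto(N^e,v')]).
\]
Here the context may contain further variables after $x$. If $B$ has head $x$, take $v=\emptyset$ and $v'=\Lambda$. For any other $B$ that is not a product, the three sets are equal. If $B$ is a product, at most one of its components has its sort in $C$. Formula (I1) is monotone in the codomain and antitone in the domain, so we keep the names $v,v'$ in the first case and exchange them in the second.
\end{proof}

Now let $C$ be logical, with $U$, $Q$ and $G_C$ as in Definition \ref{def:par}. Let $P$ be the set of sorts that have a walk to $Q$ in $G_C$. Then $P\subseteq L\cup C$. A sort of $P$ is \emph{positive} if all these walks are even, and \emph{negative} if all are odd. Mixed sorts and sorts outside $P$ are \emph{unsigned}. The definition of $G_C$ gives the following.
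\begin{itemize}
\item[$(\star)$] Let $(k_1,k_2,k_3)$ be a rule with $k_3\in P$ and $k_2\in U$. Then $k_2\in P$ and $k_1\notin U\setminus P$. If $k_3$ is mixed, then $k_2$ is mixed and $k_1$ is unsigned. Otherwise $k_2$ is mixed or has the sign of $k_3$, and $k_1$ is unsigned or has the opposite sign.
\end{itemize}

A \emph{spine} is a finite list of pairs $(N,v)$ of a closed term and a value. The empty spine is $\epsilon$. In the rest of this construction, closed terms in spines, in environments and in $\Arg$ are taken up to conversion. A value of type $K$ will be a function from a set $\Obs(K)$ of spines to $\wp(\Lambda)$. By convention it returns $\Lambda$ outside its domain.

\begin{definition}[Unsigned values]\label{def:unsigned}
If $K$ has no sort in $P$, let $\Obs(K)=\{\epsilon\}$ when $K$ is convertible to a sort in $C$, and $\Obs(K)=\emptyset$ otherwise. If $K$ has a mixed sort, $\Obs(K)$ is generated by two clauses:
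\begin{itemize}
\item $\epsilon\in\Obs(K)$ if $K$ is convertible to a sort in $C$;
\item $(N,v)\,o\in\Obs(K)$ if $K\equiv\Pi x{:}A.B$ with $A$ normal and $B$ of sort in $U$, and if $N:A$, $v\in V(A)$ and $o\in\Obs(B\sub xN)$.
\end{itemize}
In both cases $V(K)=\wp(\Lambda)^{\Obs(K)}$.
\end{definition}

The next lemma is the only place where we use that $S$ is not paradoxical.

\begin{lemma}
Definition \ref{def:unsigned} is well founded.
\end{lemma}
\begin{proof}
Write $A\prec K$ if $A$ has a mixed sort and $V(A)$ is called in the definition of $\Obs(K)$. So $A$ is normal, and it is reached from $K$ by passing finitely often to an instance of a codomain and then to a domain. The sorts follow edges of $G_C$ backwards, the last edge being negative.

An infinite descending chain therefore eventually stays in one component $D$ of $G_C$, intermediate sorts included. This component is mixed and contains a negative edge, so it is not impredicative. Take a normal type $K$ in that part of the chain. Unfold it into a finite tree by splitting products as long as their sort is in $D$.

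A leaf with sort $k\in D$ is a sort or a neutral term. Suppose its head is a variable bound in the tree. The binding product uses a rule $(j,k_2,k_3)$ with $k_2,k_3\in D$. The variable has class $j$ and the leaf has class $k^+$, so $k^+\le j$, which makes $D$ impredicative. Hence such leaves are sorts or have a constant at the head, and none of their instances is convertible to a product. The chain must then descend forever in a finite tree, which is impossible.
\end{proof}

For signed sorts we solve a domain equation. Let $F$ be the union of the sets $V(K)$ defined so far. For a set $Z$, let $\Sp(Z)$ be the set of spines with values in the disjoint union $F\sqcup Z$, and put $\Psi(Z)=\wp(\Lambda)^{\Sp(Z)}$. The functor $\Psi$ is contravariant and exchanges injections and surjections. So $W_0=\emptyset$ and $W_{n+1}=\Psi(\Psi(W_n))$ define an increasing chain. Put
\[
V^-=\bigcup_nW_n,\qquad V^+=\Psi(V^-).
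\]
Write $v\approx_nv'$ if $v,v'\in V^+$ agree on $\Sp(W_n)$. Extend this entrywise to $\Sp(V^+)$, with equality on terms and on $F$. The surjections $V^+\to\Psi(W_n)$ identify $W_{n+1}$ with the set of functions on $\Sp(V^+)$ that respect $\approx_n$, compatibly with the inclusions.

\begin{definition}[Signed values]
If $K$ has a positive sort, $\Obs(K)=\Sp(V^-)$ and $V(K)=V^+$. If $K$ has a negative sort, $\Obs(K)=\Sp(V^+)$ and $V(K)=V^-$.
\end{definition}

\begin{definition}[Evaluation]
For any term $M:K$, normal or not, define a function $\sem M_e$ on $\Obs(K^e)$ by induction on $M$. We write $R(A,e)=\sem A_e(\epsilon)$ if $A$ has its sort in $C$, and $R(A,e)=\Lambda$ otherwise.
\begin{align*}
\sem x_e(o)&=e(x)(o),\\
\sem{M\cdot_TN}_e(o)&=\sem M_e\big((N^e,\sem N_e)\,o\big),\\
\sem{\lambda x{:}A.M}_e(a\,o)&=\sem M_{e[x\mapsto a]}(o)&&\text{if }a\in\Arg(A,e),\\
\sem{\Pi x{:}A.B}_e(\epsilon)&=\text{the set described in (I1)}&&\text{if the product has its sort in }C.
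\end{align*}
In all other cases the result is $\Lambda$.
\end{definition}

The restriction $a\in\Arg(A,e)$ is essential. An arbitrary argument might produce a type without normal form, and Definition \ref{def:unsigned} provides no spines through such a domain.

\begin{lemma}\label{lem:cont}
If $M:K$ then $\sem M_e\in V(K^e)$.
\end{lemma}

\begin{lemma}\label{lem:logical}
These assignments $V$ and $R$ form an interpretation of $C$.
\end{lemma}

Both lemmas are proved in the Appendix.

\begin{proposition}\label{prop:sn}
If a specification $S$, finite or not, is not paradoxical, then $\lambda S$ is SN.
\end{proposition}
\begin{proof}
A derivation uses a finite subspecification, so by Lemma \ref{lem:closure} we may assume that $S$ is finite. By induction on the components and Lemmas \ref{lem:adeq}, \ref{lem:even}, \ref{lem:unary} and \ref{lem:logical}, all sorts are safe. Every annotated term is then SN, by induction on its size after replacing its free variables by constants.
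\end{proof}

\subsection{The paradox}

Let $S$ be finite and paradoxical, with components $C$ and $D$. In this subsection we use ordinary terms of $\lambda S$, but allow contexts to declare $\alpha:s$ even when $s$ is a top-sort. All such judgments hold in $\lambda S^*$.

For each sort $s$ declare variables $O_s:s$, $o_s:O_s$ and $\bot_s:s$. Let $w$ be a walk of $G$ from $s$ to $t$, and let $A$ have sort $s$. The type $w\bullet A$ of sort $t$ is obtained by applying one operation per edge. For an edge given by $(s_1,s_2,s_3)$ it is
\[
A\mapsto(O_{s_1}\to A)\ \text{ if the edge is positive},\qquad
A\mapsto(A\to\bot_{s_2})\ \text{ if it is negative}.
\]
If $w$ has only positive edges, then $A$ is a retract of $w\bullet A$. Let $\mathsf{in}$ add dummy abstractions and let $\mathsf{out}$ apply a term to the variables $o_s$. Then $\mathsf{out}(\mathsf{in}\,M)\equiv M$.

Call $\bot_a$ \emph{terminal} if there is a rule $(s,a,s')$ with $s,s'\in C$. For each ordered pair of negative edges of $C$ linked by positive edges of $C$, choose a walk $w$ made of the first edge, such a link, and the second edge. Declare $g_w:w\bullet O_s$, where $s$ is the start of $w$. This type has the form $(O\to\dots\to O\to\bot_a)\to\bot_b$, with at least one $O$. Let $\Gamma_0$ consist of all these declarations.

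Since $C$ is strongly connected, the variables $g_w$ turn an inhabitant of one terminal into an inhabitant of any other. A context containing $\Gamma_0$ is \emph{inconsistent} if the terminals are inhabited in it.

\begin{lemma}\label{lem:nonormal}
No terminal has a normal inhabitant in $\Gamma_0$ in $\lambda S^*$. The same holds for their translations in $\lp/S$.
\end{lemma}
\begin{proof}
Allow further variables of types $O_s$, and take a smallest normal term whose type is $O\to\dots\to O\to\bot_b$, with zero or more arrows. By minimality it is not an abstraction, so it is neutral. Comparing types, it must be $g_w\,M$, and $M$ is a smaller such term. In $\lp/S$ the additional heads $\dot s$ and $\dot\pi$ have types ending in some $u_t$, so they cannot occur at the head.
\end{proof}

It remains to show that $\Gamma_0$ is inconsistent. A \emph{formula} is a type with sort in $C$. A context $\Gamma$ \emph{refutes} $A$ if $\Gamma,x:A$ is inconsistent. The formula $A$ \emph{holds} in $\Gamma$ if every context that contains $\Gamma$ and refutes $A$ is inconsistent.

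\begin{lemma}\label{lem:logic}
There are operations $\neg A$, $A\Rightarrow B$ and $\forall x{:}K.A$ on formulas, for $K$ of sort in $Q$, that commute with substitution and for which ``holds'' obeys classical natural deduction. If $A$ and $\neg A$ hold, the context is inconsistent. Every formula is equivalent to one of any prescribed sort in $C$.
\end{lemma}
\begin{proof}
Inhabited formulas hold. The cut rule is valid: suppose that $A$ holds in $\Gamma$ and $B$ holds in $\Gamma,x:A$. An extension of $\Gamma$ that refutes $B$ then refutes $A$, and so is inconsistent. Hence $B$ holds in $\Gamma$.

A positive edge does not affect whether a formula is inhabited, holds, or is refuted. Consider a negative edge of $C$. The formula $A\to\bot_a$ is inhabited exactly when $A$ is refuted. If it holds in $\Gamma$, then $\Gamma$ refutes $A$, because $\Gamma,x:A$ refutes $A\to\bot_a$. Finally, $A\to\bot_a$ is refuted exactly when $A$ holds: it is inhabited in every context refuting $A$, and assuming it refutes $A$.

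So an even walk in $C$ preserves ``holds'' and ``refuted'', and an odd walk exchanges them. If $w$ has a negative edge, then $w\bullet A$ holds only if it is inhabited. Any two sorts of $C$ are joined by walks of either parity that have a negative edge. Fix such walks, and define
\[
\neg A=w\bullet A,\qquad (A\Rightarrow B)=(w_1\bullet A\to w_2\bullet B),\qquad \forall x{:}K.A=\Pi x{:}K.\,w_3\bullet A.
\]
Here $w$ is odd and $w_1,w_2,w_3$ are even. The walks $w_1,w_2$ lead to the first two sorts of a rule inside $C$. The walk $w_3$ leads to $c$, where $(q,c,c')$ is a rule placing the sort $q$ of $K$ in $Q$. Introduction and elimination follow from abstraction, application and cut. Proof by contradiction is valid because $A$ holds when $\neg A$ is refuted. Even walks give the last assertion.
\end{proof}

From now on we reason inside this logic. For each $k\in U$ fix a type $\mathsf{Prop}_k=w\bullet s$ of sort $k$, where $s\in C$ and $w$ is a walk of positive edges from $s^+$ to $k$. By $\mathsf{out}$, its elements can be read as formulas. By $\mathsf{in}$, every formula arises in this way up to equivalence. We leave these conversions implicit. For a walk $w$ of $G_C$, define $w*K$ like $w\bullet K$, with $\mathsf{Prop}_{s_2}$ in place of $\bot_{s_2}$.

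\begin{lemma}\label{lem:compr}
Let $w$ be an odd walk of $G_C$ from the sort of $K$. There is a formula $x\in y$, for $x:K$ and $y:w*K$, and for each formula $\phi(x)$ a term $\{x\mid\phi\}:w*K$, such that $t\in\{x\mid\phi\}\Leftrightarrow\phi(t)$. The constructions commute with substitution.
\end{lemma}
\begin{proof}
We show simultaneously that, for even $w$, there are a term $\iota(x):w*K$ and formulas $\hat\phi(y)$ with $\hat\phi(\iota(t))\Leftrightarrow\phi(t)$. Use induction on $w$. The empty walk is trivial, and positive edges are handled by $\mathsf{in}$ and $\mathsf{out}$. When a negative edge follows an even walk, let $x\in y$ be $y\,\iota(x)$ and let $\{x\mid\phi\}=\lambda y'.\hat\phi(y')$. When it follows an odd walk, let $\iota(x)=\lambda y'.(x\in y')$ and $\hat\phi(y)=y\,\{x\mid\phi\}$.
\end{proof}

We may have no quantifier over $K$ itself, no extensionality, and no relations between two different types. The following form of Girard's Burali-Forti argument needs none of them.

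\begin{lemma}\label{lem:bf}
The context $\Gamma_0$ is inconsistent.
\end{lemma}
\begin{proof}
\emph{A tower of types.} Let $(j,k_2,k_3)$ and $k$ witness that $D$ is impredicative. A walk of positive edges from $k^+$ to $j$ gives a type $J:j$ of which $k$ is a retract. Choose walks in $D$ from $k_3$ to $k$ with $r\ge1$ negative edges, and from $k$ to $k_2$ with $m\ge4$ negative edges. Cut them into odd walks $w_{-r},\dots,w_{-1}$ and $w_0,\dots,w_{m-1}$. For $X:J$ put
\[
K_0(X)=\mathsf{out}\,X,\qquad K_{i+1}(X)=w_i*K_i(X),\qquad \Theta=\Pi X{:}J.K_m(X).
\]
Put also $K_{-r}=\Theta$, $K_{i+1}=w_i*K_i$ and $X_0=\mathsf{in}\,K_0$. Then $K_i(X_0)\equiv K_i$ for $i\ge0$. Since $D$ is mixed, an odd walk to $Q$ turns $K_i$ into a type $Z_i$ over which we can quantify. Define $Z_i(X)$ by the same walk.

By Lemma \ref{lem:compr}, both $Z_i$ and $K_{i+1}$ represent predicates on $K_i$. For $z:Z_i$ and $y:K_{i+1}$, let $\dn z=\{x\mid x\in z\}:K_{i+1}$ and $\up y=\{x\mid x\in y\}:Z_i$. For $a:Z_{i+1}$, abbreviate $\dn z\in a$ to $z\in a$. Write $\{z\mid\phi(z)\}$ for $\{y\mid\phi(\up y)\}:Z_{i+1}$. Then
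\[
z\in\{z\mid\phi\}\Leftrightarrow\phi(\up\dn z),\qquad\text{and}\qquad t\in\up\dn z\Leftrightarrow t\in z\ \text{ for every term }t.
\]
So comprehension holds for formulas that depend on $z$ only through its members. All uses below are of this kind, except those that are direct instances of Lemma \ref{lem:compr}.

Call the elements of $Z_{m-4}(X)$, $Z_{m-3}(X)$ and $Z_{m-2}(X)$ \emph{points}, \emph{sets} and \emph{families} over $X$. For sets, define $\subseteq$ by quantifying over points, $\approx$ as mutual inclusion, and $\subset$ as strict inclusion. For families define
\begin{gather*}
a\mathrel{\dot\in}\cF:\Leftrightarrow\exists b\,(b\approx a\wedge b\in\cF),\qquad
\cF\approx\cG:\Leftrightarrow\forall a\,(a\mathrel{\dot\in}\cF\Leftrightarrow a\mathrel{\dot\in}\cG),\\
\cF|a=\{b\mid b\mathrel{\dot\in}\cF\wedge b\subset a\}.
\end{gather*}
Restriction respects $\approx$ in both arguments, $(\cF|a)|b\approx\cF|b$ when $b\subset a$, and $\up\dn\cF\approx\cF$.

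\emph{Codes.} For $-r<i\le m-4$ we define a formula $\sat_i(t,p)$, for $t:Z_{-r}$ and $p:Z_i$, and terms $p^i_h:Z_i$, for $h:\Theta$. Start with $\sat_{1-r}(t,p):\Leftrightarrow t\in p$ and $p^{1-r}_h=\{z\mid h\in z\}$, and continue with
\[
\sat_{i+1}(t,p'):\Leftrightarrow\exists p\,(p\in p'\wedge\sat_i(t,p)),\qquad
p_h^{i+1}=\{p\mid\forall z\,(z\in p\Leftrightarrow z\in p_h^i)\}.
\]
Each $\sat_i(t,p)$ uses $p$ only through formulas $z\in p$ with $z:Z_{i-1}$. By induction, $\sat_i(t,p^i_h)\Leftrightarrow h\in t$. For a family $\cF$ over $X$ and a point $p$ over $X_0$, put
\[
\cF\models p:\Leftrightarrow\exists\cG\,\big(\cG\approx\cF\wedge\sat_{m-4}(\{h\mid\dn\cG\in h\,X\},p)\big).
\]
Let $\phi(X,\cF)$ be a formula that respects $\approx$. Take $h=\lambda X{:}J.\{y\mid\phi(X,\up y)\}:\Theta$ and $p=p_h^{m-4}$. Then $\cF\models p\Leftrightarrow\phi(X_0,\cF)$ for all families $\cF$ over $X_0$. We call $p$ a \emph{code} of $\phi$.

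\emph{An order on families.} For $\cG$ over $X_0$ and $\cF$ over $X$, define
\[
\cG\sim\cF:\Leftrightarrow\forall p\,(\cG\models p\Leftrightarrow\cF\models p),\qquad
\cG<\cF:\Leftrightarrow\exists a\,(a\mathrel{\dot\in}\cF\wedge\cG\sim\cF|a).
\]
For fixed $\cG$, both formulas have codes. From here on all families are over $X_0$. The relation $\sim$ is an equivalence containing $\approx$. The relation $<$ respects $\sim$ on the left by definition, and on the right because it has codes. It is transitive: if $\cH<\cG\sim\cF|a$, then $\cH\sim(\cF|a)|b\approx\cF|b$ for some $b\mathrel{\dot\in}\cF$. Write $\lesssim$ for the union of $<$ and $\sim$.

Call $Y:Z_{m-1}$ \emph{progressive} if it contains each family whose predecessors it all contains. Call $\cF$ \emph{accessible} if every progressive $Y$ contains all predecessors of $\cF$. Accessibility respects $\sim$, and a family is accessible exactly when all its predecessors are. Comprehension gives induction on accessible families for formulas that respect $\sim$. In particular, no accessible $\cG$ satisfies $\cG<\cG$.

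\emph{The contradiction.} Put
\[
a_\cG=\{p\mid\exists\cH\,(\cH\lesssim\cG\wedge\cH\models p)\},\qquad
\cO=\{a\mid a\approx a_\cG\text{ for some accessible }\cG\},\qquad f\cG=\cO|a_\cG.
\]
We have $a_\cH\subseteq a_\cG\Leftrightarrow\cH\lesssim\cG$. One direction is transitivity. For the other, test the inclusion on a code of the property $\cH\sim\cF$. So $f$ respects $\sim$, and for accessible $\cG$ we have $a_\cH\subset a_\cG\Leftrightarrow\cH<\cG$. Consequently,
\begin{align*}
\cK<\cO&\Leftrightarrow\cK\sim f\cH\text{ for some accessible }\cH,\\
\cK<f\cG&\Leftrightarrow\cK\sim f\cH\text{ for some }\cH<\cG\qquad(\cG\text{ accessible}).
\end{align*}
By induction, $f\cG$ is accessible whenever $\cG$ is. Also by induction, no accessible $\cG$ has $f\cG<\cG$, since $\cH=f\cG$ would be a predecessor with $f\cH<\cH$. But the first equivalence shows that $\cO$ is accessible, and then that $f\cO<\cO$.
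\end{proof}

\begin{proposition}\label{prop:par}
If a specification $S$, finite or not, is paradoxical, then $\lp/S$ is not WN. If moreover all its sorts are inhabited, then $\lambda S$ is not WN.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:bf} to a finite paradoxical subspecification, obtaining $\Gamma_0\vdash M:\bot_a$. The induction on derivations that proves Theorem \ref{thm:compl} covers our contexts with one more case: a declaration $\alpha:s$ becomes the well-formed declaration $\alpha:u_s$. So $|M|$ has type $\varepsilon_a\bot_a$ in $\lp/S$. By subject reduction and Lemma \ref{lem:nonormal}, neither $M$ nor $|M|$ has a normal form.

If all sorts are inhabited, replace $O_s$ and $\bot_s$, for each top-sort $s$, by a normal $\lambda S$ type of sort $s$, adding its variables at the front of the context. The derivation becomes an ordinary derivation of $\lambda S$. The substituted terms are normal and are not abstractions, so the reducts of the new term are exactly the instances of reducts of $M$. None of them is normal.
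\end{proof}

\subsection{Reduction to $\lambda S$ and main theorems}

When $S$ is paradoxical, only relative normalization can hold. Call a redex of $\lambda S^*$ a \emph{$\tau$-redex} if its abstraction has class $\tau$. These are the redexes that use a product missing from $S$.

\begin{lemma}\label{lem:tau}
For every $S$, contraction of $\tau$-redexes is strongly normalizing in $\lambda S^*$.
\end{lemma}
\begin{proof}
Assign simple types by $\overline{\Pi x{:}A.B}=\overline A\to\overline B$ if the product has sort $\tau$, and a fixed base type otherwise. Types of sort $\tau$ are sorts or products, so this assignment is invariant under substitution and conversion. Erase terms by keeping variables and putting
\[
\lfloor\lambda x{:}A.M\rfloor=(\lambda y.\lambda x.\lfloor M\rfloor)\lfloor A\rfloor,\qquad\lfloor M\,N\rfloor=\lfloor M\rfloor\lfloor N\rfloor
\]
when the abstraction, respectively the function, has class $\tau$. Erase other abstractions and products to $c\,\lfloor A\rfloor(\lambda x.\lfloor M\rfloor)$, other applications to $c\,\lfloor M\rfloor\lfloor N\rfloor$, and sorts to $c$, with constants $c$ of suitable types. If $M:A$, then $\lfloor M\rfloor$ has the simple type $\overline A$. Each $\tau$-step gives at least one $\beta$-step, and simply typed terms are SN.
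\end{proof}

\begin{lemma}\label{lem:legal}
Let $\Gamma$ be well formed in $\lambda S$ and let $\Gamma\vdash_{\lambda S^*}M:A$, where $A$ is a sort of $S$ or has a sort other than $\tau$. If $M$ has no $\tau$-redex, then $\Gamma\vdash_{\lambda S}M:A'$ for some $A'\equiv A$.
\end{lemma}
\begin{proof}
By induction on $M$. Variables are immediate. An axiom or rule of $S^*$ that does not end in $\tau$ belongs to $S$, which settles sorts and products.

For an abstraction, the rule $(s_1,s_2,s_3)$ of its type belongs to $S$. By induction its domain has sort $s_1$ in $\lambda S$ and its body has a type $B'$ in $\lambda S$. As $s_2\neq\tau$, this $B'$ is not a top-sort of $S$. So it has a sort in $\lambda S$, which is $s_2$ by uniqueness.

For an application $M_1M_2$, suppose that $M_1$ has class $\tau$. Then its head also has class $\tau$. The head is therefore not a variable of $\Gamma$, so it is an abstraction and forms a $\tau$-redex. Hence the classes of $M_1$ and $M_2$ lie in $S$, and the induction hypothesis applies to both.
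\end{proof}

\begin{theorem}[Strong conservativity]\label{thm:cons}
Let $S$ be any functional specification, let $A$ be a $\Gamma$-type of $\lambda S$, and let $\|\Gamma\|\vdash_{\lp/S}N:\|A\|$. Then every maximal sequence of $\tau$-steps from $\varphi(N^-)$ is finite and ends in a term $M$ with $\Gamma\vdash_{\lambda S}M:A$.
\end{theorem}
\begin{proof}
Combine the first assertion of Theorem \ref{thm:assaf} with Lemma \ref{lem:tau}, subject reduction, Lemma \ref{lem:legal} and conversion.
\end{proof}

\begin{theorem}[Normalization]\label{thm:main}
Let $S$ be any functional specification.
\begin{enumerate}
\item $\lp/S$ is SN $\iff$ $\lp/S$ is WN $\iff$ $S$ is not paradoxical.
\item $\lambda S$ is SN $\iff$ $\lambda S$ is WN $\iff$ $S_0$ is not paradoxical.
\item If every sort of $S$ is inhabited, then $\lp/S$ is SN if and only if $\lambda S$ is. Without this hypothesis, $\lambda S$ can be SN while $\lp/S$ is not WN.
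\item For finite $S$, these normalization properties are decidable in polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
If $S$ is not paradoxical, neither is $S^{**}$, by Lemma \ref{lem:closure}. Then $\lp/S$ is SN by Proposition \ref{prop:sn} and Lemma \ref{lem:sim}. If $S$ is paradoxical, then $\lp/S$ is not WN by Proposition \ref{prop:par}. This proves the first part. The second follows from the same two propositions applied to $S_0$.

The third part follows from the first two and Examples \ref{ex:counter} and \ref{ex:crit}. For the last part, $S_0$ is computed by closing a set under the rules. Definition \ref{def:par} only asks for components and for reachability with a prescribed parity, in $G$ and in at most $|\mathcal S|$ subgraphs.
\end{proof}

\section{Conclusion}\label{sec:concl}

Once uninhabited sorts are deleted, the embedding of Cousineau and Dowek is strongly normalizing exactly when its source is. Their termination hypothesis therefore holds for every normalizing functional PTS in this form, and no model has to be built for individual systems. When the source does not normalize, the redexes foreign to it can still be eliminated in any order.

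Proposition \ref{prop:sn} and Lemma \ref{lem:closure} also show that $(S_0)^*$ is SN whenever $\lambda S$ is WN. A strongly normalizing completion is the hypothesis under which Severi and Poll \cite{SP} prove strong normalization for pure type systems with definitions.

The equivalence of WN and SN for $\lambda S$ is due to \cite{OAI}, where it is proved without functionality. Our criterion uses functionality throughout, as does the embedding itself. We do not know whether normalization is decidable for finite non-functional specifications, and we have not treated $\eta$-conversion or cumulativity.

\appendix
\section*{Appendix: proof details}

We use the notation of Section \ref{sec:int}. A term is called positive, negative or mixed according to its class, and unsigned if it is neither positive nor negative. Two observations are used repeatedly. If a term has class $k$ and its value has a nonempty domain, then $k\in U$. If a term has a product type and its class is outside $P$, then its value has an empty domain.

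\begin{proof}[Proof of Lemma \ref{lem:cont}]
Only negative terms are in question. Call environments $e,e'$ \emph{$(n,m)$-close} if they have the same terms and
\begin{itemize}
\item their values at unsigned variables are equal;
\item their values at negative variables are equal and lie in $W_n$;
\item their values at positive variables are related by $\approx_m$.
\end{itemize}
We claim that for each $M$ and $n$ there is an $m\ge n$ with the following property for all $(n,m)$-close $e,e'$. If $M$ is positive, then $\sem M_e\approx_n\sem M_{e'}$. Otherwise $\sem M_e=\sem M_{e'}$, and this value lies in $W_{m+1}$ if $M$ is negative.

Any larger $m$ then works as well, and in all cases the two values agree at $\epsilon$. The lemma follows by taking $e=e'$ and $n$ large. We prove the claim by induction on $M$. Variables are immediate. So is any case in which the value is constantly $\Lambda$, since this function lies in $W_1$.

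\emph{Product $\Pi x{:}A.B$ with sort in $C$.} By induction, $\Arg(A,e)=\Arg(A,e')$ for large $m$. The set $R(B,\cdot)$ matters only if $B$ has its sort in $C$. The class of $x$ is then in $Q$ or outside $U$, so $x$ is not negative. Extending $e$ and $e'$ by the same pair therefore keeps them close, and the two values agree at $\epsilon$. They are $\Lambda$ elsewhere, so they lie in $W_1$ in the negative case.

\emph{Application $M_1\cdot_TN$.} We may assume that the class of $M_1$ is in $P$ and that of $M$ is in $U$, so that $(\star)$ applies.
\begin{itemize}
\item If $M_1$ is mixed, all three terms are unsigned and the claim is immediate.
\item If $M_1$ is positive, then $N$ is negative or unsigned. Obtain $m_1$ from $(N,n)$, so that $\sem N_e=\sem N_{e'}\in F\sqcup W_{m_1+1}$. Obtain $m$ from $(M_1,m_1+1)$. The two values of $M$ then agree on $\Sp(W_n)$, which contains their whole domain if $M$ is mixed.
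\item If $M_1$ is negative, obtain $m_1$ from $(M_1,n)$, so that $\sem{M_1}_e=\sem{M_1}_{e'}$ respects $\approx_{m_1}$. Obtain $m$ from $(N,m_1)$. The two values of $N$ are equal or related by $\approx_{m_1}$. So the two values of $M$ are equal and respect $\approx_{m_1}$.
\end{itemize}

\emph{Abstraction $\lambda x{:}A.M_1$.} Again we may assume that $(\star)$ applies. Take $m$ large enough for $(A,n)$ and $(M_1,n)$, so that $\Arg(A,e)=\Arg(A,e')$.
\begin{itemize}
\item If $M$ is mixed, then $x$ and $M_1$ are unsigned and the claim is immediate.
\item If $M$ is positive, we only test spines $a\,o\in\Sp(W_n)$. Extending both environments by $a$ keeps them close, and the two values of $M_1$ agree at $o$.
\item If $M$ is negative, then $x$ is positive or unsigned. Let $a\,o\approx_ma'\,o'$. The pairs $a,a'$ are both in $\Arg(A,e)$ or both outside it. In the first case $e[x\mapsto a]$ and $e'[x\mapsto a']$ are close, so they give $M_1$ the same value. This value does not distinguish $o$ from $o'$, because it lies in $W_{m+1}$ or its domain has no spine with an entry in $V^+$. Hence $\sem M_e=\sem M_{e'}\in W_{m+1}$.\qedhere
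\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:logical}]
Evaluation is unaffected by weakening, and depends on the types of the context and the terms of the environment only up to conversion. Condition (I1) holds by definition. By Lemma \ref{lem:cont}, the pair $a=(N^e,\sem N_e)$ can be used to extend an environment, and induction on $M$ gives
\begin{equation}\label{eq:subst}
\sem{M\sub xN}_e=\sem M_{e[x\mapsto a]}.
\end{equation}
As usual, further variables may follow $x$ in the context.

To prove (I2) we must pass from $B\sub xN$ to its normal form. Evaluation need not respect reduction in general, so we identify a condition under which it does. Define when $M$ is \emph{valid at $e$} by induction on $M$. It is valid if $\sem M_e$ has an empty domain, or if $M$ is a variable, a constant, a sort, or a product whose sort is not in $C$. In the remaining cases:
\begin{enumerate}
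\item[(a)] $\lambda x{:}A.M_1$ or $\Pi x{:}A.M_1$ is valid if $A$ is valid at $e$ and $M_1$ is valid at $e[x\mapsto a]$ for all $a\in\Arg(A,e)$.
\item[(b)] $M_1\cdot_{\Pi x:A.B}N$, with the class of $M_1$ in $P$, is valid if $M_1$, $N$ and $A$ are valid at $e$, the type $A^e$ is convertible to a normal type, and $(N^e,\sem N_e)\in\Arg(A,e)$.
\item[(c)] $M_1\cdot_TN$, with the class of $M_1$ outside $P$, is valid if $M_1$ is neutral.
\end{enumerate}
Validity is also unaffected by weakening and by conversion in the context and the environment.

\emph{Claim 1. A normal term in a normal context whose subterms are all adequate is valid at every good $e$.}

Use induction on the term. In case (a), the product or the type of the abstraction has its sort in $C\cup P\subseteq L\cup C$. So the class of $x$ is in $L\cup C$ and the extended environments are good. In case (b), adequacy of $A$ makes $A^e$ SN, and adequacy of $N$ gives $N^e\Vdash R(A,e)$. In case (c), a normal application is neutral.

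\emph{Claim 2. Suppose the class of $x$ is not in $U\setminus P$. If $N$ is valid at $e$ and $M$ is valid at $e[x\mapsto(N^e,\sem N_e)]$, then $M\sub xN$ is valid at $e$.}

Use induction on $M$, with \eqref{eq:subst} for the conditions on $\Arg$. Only case (c) needs comment. There the class of $M$ is in $U$, so the class of $M_1$ is in $U\setminus P$. This set is closed upwards under $\le$, so it contains the class of the head of $M_1$. The head is therefore not $x$, and the term remains neutral.

\emph{Claim 3. Suppose that $M$ is valid at $e$ and that $M\to M'$ contracts a redex whose proper subterms are normal. Then $M'$ is valid at $e$ and $\sem{M'}_e=\sem M_e$.}

Use induction on $M$. We may assume that one of (a), (b), (c) applies.

Suppose the step is below the root. In case (c) the term stays neutral and its value is constantly $\Lambda$. In cases (a) and (b), evaluation consults subterms only at environments where they are valid, so the induction hypothesis preserves their values, their validity and the set $\Arg(A,e)$. The other conditions are invariant under conversion.

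Suppose now that $M=(\lambda x{:}A'.M_1)\cdot_{\Pi x:A.B}N$ is contracted. We are in case (b), and $A'=A$ by (N1). The pair $a=(N^e,\sem N_e)$ lies in $\Arg(A,e)$. For each $o$ in the domain of $\sem M_e$, the spine $a\,o$ lies in the domain of the value of the abstraction. For a signed abstraction this follows from $(\star)$. For a mixed one it follows from Definition \ref{def:unsigned}, since $A^e$ is convertible to a normal type. Hence
\[
\sem M_e=\sem{M_1}_{e[x\mapsto a]}=\sem{M_1\sub xN}_e.
\]
The value of the abstraction thus has a nonempty domain, so $M_1$ is valid at $e[x\mapsto a]$ by (a). By $(\star)$ the class of $x$ is not in $U\setminus P$, and Claim 2 shows that $M'$ is valid.

Finally, assume the hypotheses of (I2), and put $e'=e[x\mapsto(N^e,\sem N_e)]$. This environment is good, because $N$ is adequate and the class of $x$ is in $L\cup C$. By Claim 1, $N$ is valid at $e$ and $B$ is valid at $e'$. The class of $x$ is in $Q$ or outside $U$, so $B\sub xN$ is valid at $e$ by Claim 2. This term is SN, so innermost reduction takes it to its normal form. Equation \eqref{eq:subst} and Claim 3 give
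\[
R(B,e')=R(B\sub xN,e)=R(\nf(B\sub xN),e).\qedhere
\]
\end{proof}

\end{document}
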